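\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diver}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Critical points of eigenfunctions in long convex domains]{On the number of critical points of Dirichlet eigenfunctions in long convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

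\begin{abstract}
Consider a convex domain of $\R^n$, $n\ge2$, with length $N$, inradius at least $1$ and bounded cross sections. We prove that for every $m\le cN$ the $m$-th Dirichlet eigenfunction has \emph{exactly} $m$ critical points, namely one nondegenerate extremum in each of its $m$ nodal domains. No regularity of the boundary is needed. In the plane this covers every convex domain and every $m$ up to an absolute constant times the eccentricity, a range which is optimal up to the constant. The case $m=n=2$ is a theorem of De Regibus and Grossi. We also show that in high dimension a second eigenfunction of a convex domain can have arbitrarily many local extrema.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded convex open set, and let $\la_1(\Om)<\la_2(\Om)\le\dots$ be the eigenvalues of
\begin{equation}\label{PB}
\begin{cases}
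-\Delta u=\la u&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
We want to count the critical points that an eigenfunction has in $\Om$.

For positive solutions the answer is classical. The first eigenfunction is log-concave by Brascamp and Lieb \cite{bl}, and it has one critical point, which is nondegenerate. A quantitative version is due to Andrews and Clutterbuck \cite{ac}. In the plane, uniqueness of the critical point is also known for the torsion function \cite{ml} and for semi-stable solutions of semilinear equations \cite{cc,dgm}.

For sign-changing eigenfunctions, most of the literature concerns the nodal set. The nodal set of a second eigenfunction reaches the boundary in convex planar domains \cite{me,al} and in convex domains of $\R^n$ with large eccentricity
\[
\ecc(\Om)=\frac{\text{diameter of }\Om}{\text{inradius of }\Om},
\]
see \cite{j2}. Recent preprints extend this to all convex domains of $\R^n$ \cite{sun} and to simply connected planar domains \cite{clz}. In long convex planar domains the nodal line was located in \cite{j1,gj1}. For fixed $m$, the $m$-th eigenfunction has $m$ nodal domains in thin tubes \cite{fk} and, by a result of L\'ena, in some families of thin planar domains, see \cite[Section 3.1]{bnh}.

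These results do not count critical points. The only count we know for a general class of convex domains is the following.

\begin{thm}[{\cite[Theorem 1.2]{dg}}]\label{thmDG}
In a convex planar domain of sufficiently large eccentricity, the second eigenfunction has exactly two critical points, a nondegenerate maximum and a nondegenerate minimum.
\end{thm}

The proof in \cite{dg} is carried out for smooth boundaries of positive curvature which converge in $C^\infty_{loc}$ to the boundary of a strip. It relies on the topology of planar nodal lines. The same paper treats the $m$-th eigenfunction, for fixed $m$, in the long rectangles with one perturbed end studied in \cite{gj2}. For a recent use of such counts see \cite{ki}.

We extend Theorem \ref{thmDG} to all dimensions, to arbitrary convex boundaries, and to a number of eigenfunctions proportional to the length of the domain. Write $z=(x,y)\in\R\times\R^{n-1}$, and let $B_r\subset\R^n$ and $B'_r\subset\R^{n-1}$ be the balls of radius $r$ centered at the origin. For $R\ge1$, let $\cK_R$ be the class of bounded convex open sets $\Om\subset\R\times B'_R$ which contain a ball of radius $1$. The \emph{length} $N$ of $\Om$ is the length of its projection on the $x$-axis.

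\begin{thm}\label{main}
For every $n\ge2$ and $R\ge1$ there is $c=c(n,R)>0$ with the following property. Let $\Om\in\cK_R$ have length $N$ and let $1\le m\le cN$. Then $\la_m(\Om)$ is simple, and its eigenfunction $u$ has exactly $m$ nodal domains and exactly $m$ critical points, one in each nodal domain. Each critical point is a nondegenerate maximum of $|u|$. Its distance from $\partial\Om$ is at least $c$, and its distance from $\{z\in\Om:u(z)=0\}$ is at least $c(N/m)^{1/3}$.
\end{thm}

In the plane the parameter $R$ disappears.

\begin{cor}\label{plane}
There is an absolute constant $c_*>0$ such that, for every bounded convex domain $\Om\subset\R^2$ and every $m\le c_*\ecc(\Om)$, the $m$-th eigenfunction has exactly $m$ critical points. All of them are nondegenerate maxima or minima.
\end{cor}

This contains both results of \cite{dg}. The linear range of $m$ cannot be enlarged: in $(0,N)\times(0,1)$ the eigenfunction $\sin(\pi x/N)\sin(2\pi y)$ has two critical points, while its index is about $\sqrt3N$. Our constants come from compactness and are not explicit. We do not settle whether Theorem \ref{thmDG} holds in the plane with no condition on the eccentricity.

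The proof has three parts. First we show that $u$ has no critical points near its nodal set. The difficulty is at $\partial\Om$, where no $C^1$ convergence is available. We use a blow-up argument with an induction on the number of invariant directions, in the spirit of the transformation theorem of Cheeger and Naber \cite{cn}. Next, away from the nodal set, we compare $u$ with the first eigenfunction of a \emph{convex} slab of $\Om$, chosen so that the error is exponentially small. The concavity given by \cite{ac} is only polynomially small, so it passes to $u$. Finally we count the critical points by deforming $\Om$ into a cylinder.

Our last result shows that in high dimension neither convexity nor large eccentricity is enough, even for $m=2$.

\begin{thm}\label{counter}
For every $q\ge1$ there is $n_q$ such that, for all $n\ge n_q$, there are bounded convex domains of $\R^n$, of arbitrarily large eccentricity, with a second eigenfunction having at least $2^q$ local minima.
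\end{thm}

The second eigenvalue is multiple in these examples. They build on the observation of B\'erard and Helffer \cite{bh} that, in the equilateral triangle, a combination of a first and a second eigenfunction can have three nodal domains.

Section \ref{sez2} collects the tools. Section \ref{sez3} describes $u$ near its nodal set, and Section \ref{sez4} excludes critical points there. Nondegeneracy is proved in Section \ref{sez5}, Theorem \ref{main} in Section \ref{sez6}, and Theorem \ref{counter} in Section \ref{sez7}.

\section{Preliminary results}\label{sez2}

We fix $n$ and $R$ and put $\Lambda=\la_1(B'_1)+1$. For a convex open set $\Om\subset\R\times B'_R$ we write
\[
\Om_x=\{y:(x,y)\in\Om\},\qquad \Om(s,t)=\Om\cap\{s<x<t\},
\]
and $V(x)=\la_1(\Om_x)$, $V_\Om=\inf V$, with $V=+\infty$ on empty slices. The function $V$ is convex \cite{bl}, and $V_\Om\le\Lambda-1$ if $\Om\in\cK_R$. If $\Om$ has length $N$, Poincar\'e's inequality in $y$ and in $x$ gives
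\begin{equation}\label{poinc}
\la_1(\Om)\ge V_\Om+\pi^2/N^2.
\end{equation}
A slice is \emph{$\theta$-thick} if it contains an $(n-1)$-dimensional ball of radius $\theta$. There is $\theta_0=\theta_0(n)>0$ such that every slice with $V\le\Lambda$ is $2\theta_0$-thick.

Convergence of convex sets is meant in the local Hausdorff sense. On bounded convex open sets the eigenvalues are continuous, and $\la_1$ is strictly decreasing under inclusion.

Let $\cC$ and $Q$ be open convex sets and let $0\le\la\le\Lambda$. A \emph{$\la$-solution in $\cC\cap Q$} is a continuous function on $Q$ which vanishes outside $\cC$ and satisfies $-\Delta v=\la v$ in $\cC\cap Q$. If $Q=\R^n$ we speak of a $\la$-solution in $\cC$. Since $\Delta|v|\ge-\la|v|$, and since supporting half-spaces provide barriers, the local Lipschitz norms of $v$ are bounded by its local $L^2$ norms, uniformly in $\cC$. Therefore, if $\cC_j\to\cC$, locally bounded solutions in $\cC_j$ have a subsequence converging to a solution in $\cC$, locally uniformly and in $C^2_{loc}(\cC)$. We also recall that $-\Delta-\la$ satisfies the maximum principle in any bounded domain with $\la_1>\la$.

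\begin{thm}[\cite{ac}]\label{AC}
Let $G$ be a bounded convex domain with diameter $D$ and first eigenfunction $h>0$. Then
\[
\hess\log h\le-\frac{\pi^2}{D^2}I\quad\text{in }G,\qquad \la_2(G)-\la_1(G)\ge\frac{3\pi^2}{D^2}.
\]
\end{thm}

The first inequality is the infinitesimal form of \cite[Theorem 1.5]{ac}, and nonsmooth domains are reached by approximation. It is also the key input in \cite{sun}.

The next statement is the boundary Harnack principle for Lipschitz domains, see \cite{jk}. It reduces to the harmonic case on multiplying by $e^{\sqrt\la\,t}$, where $t$ is an additional variable.

\begin{lemma}\label{BH}
Assume that $\cC\cap Q$ has diameter at most $1/\theta$ and contains a ball $B(p,\theta)$. Let $v,h$ be $\la$-solutions in $\cC\cap Q$ with $h>0$, and let $P=\{z\in\cC\cap Q:\dist(z,\partial Q)\ge\theta\}$. There are $M>1$ and $\beta\in(0,1)$, depending only on $n$ and $\theta$, such that
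\[
\sup_Ph\le Mh(p),\qquad \|v/h\|_{C^\beta(P)}\le M\,\frac{\sup_Q|v|}{h(p)}.
\]
If $v\ge0$, then also $\sup_Pv/h\le M\inf_Pv/h$.
\end{lemma}

We use this lemma in dilated balls, and in slabs $\Om(t-1,t+1)$ with $\Om\in\cK_R$ and $\Om_t$ thick. Such a slab contains a ball of controlled radius, by convexity. The lemma also shows that, when $v_j$ and $h_j$ converge to $v$ and $h>0$ as above, $v_j/h_j$ converges to $v/h$ locally uniformly \emph{up to the boundary}. Convergence of quotients is always meant in this sense.

\begin{lemma}\label{upper}
There are $c,C>0$, depending only on $n$ and $R$, such that if $G\subset\R\times B'_R$ is a convex domain of length $N$ with $V_G<\Lambda$, and $m\le cN$, then
\[
\la_m(G)\le V_G+C(m/N)^{2/3}.
\]
\end{lemma}

\begin{proof}
Take a slice $\omega=G_{x_0}$ with $\la_1(\omega)\le\Lambda$. After a translation in $y$ it contains $B'_{\theta_0}$. Choose $(x_1,y_1)\in\overline G$ with $|x_1-x_0|\ge N/2$, and note that $|y_1|\le2R$. Put $K=1+2R/\theta_0$. For $0\le s\le\sigma\le1/(2K)$, the slice of $G$ at $(1-s)x_0+sx_1$ contains $(1-s)\omega+sy_1$, which contains $(1-K\sigma)\omega$. So $G$ contains a cylinder of length $\sigma N/2$ with section $(1-K\sigma)\omega$, and
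\[
\la_m(G)\le\frac{\la_1(\omega)}{(1-K\sigma)^2}+\frac{4\pi^2m^2}{\sigma^2N^2}.
\]
Choose $\sigma=(m/N)^{2/3}$ and let $\la_1(\omega)\to V_G$.
\end{proof}

We finish with Carleman's differential inequality.

\begin{lemma}\label{carl}
Let $v$ be a $\la$-solution in a convex set $\cC\subset\R\times B'_R$, and put $A_v(x)=\|v(x,\cdot)\|_{L^2}$. Then $A_v$ is locally Lipschitz and $A_v''\ge(V-\la)A_v$ where $A_v>0$. In particular $A_v$ is convex on every interval where $V\ge\la$.
\end{lemma}

\begin{proof}
Testing the equation with $\chi(x)v$ gives $\frac12(A_v^2)''=\int(v_x^2+|\nabla_yv|^2-\la v^2)\,dy$. It remains to use $(A_v')^2\le\int v_x^2\,dy$ and $\int|\nabla_yv|^2dy\ge VA_v^2$.
\end{proof}

\section{The asymptotic behavior near the nodal set}\label{sez3}

In Sections \ref{sez3}--\ref{sez5} we consider domains $\Om_j\in\cK_R$ and eigenfunctions $u_j$ of $\Om_j$, whose eigenvalues $\mu_j$ satisfy
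\begin{equation}\label{seq}
\mu_j-V_{\Om_j}\to0.
\end{equation}
We pass to subsequences freely, and assume $\mu_j\to\mu$. By \eqref{poinc} the lengths of $\Om_j$ tend to infinity. Let $J_j$ be the interval $\{V_j\le\mu_j\}$, and let $Z_j\subset\R$ be the closure of the projection of $\{z\in\Om_j:u_j(z)=0\}$ on the $x$-axis. The following proposition is the counterpart of \cite[Proposition 3.1]{dg}.

\begin{prop}\label{nodes}
Let $t_j\in Z_j$, and translate so that $t_j=0$. Up to a subsequence, $\Om_j\to\R\times\omega$ with $\la_1(\omega)=\mu$. Moreover there are positive log-concave $\mu_j$-solutions $h_j$ in $\Om_j\cap\{|x|<\ell_j\}$, with $\ell_j\to\infty$, such that after multiplying $u_j$ by a constant
\[
h_j\to\varphi(y),\qquad u_j/h_j\to x.
\]
Here $\varphi$ is a first eigenfunction of $\omega$.
\end{prop}

We first study the limits centered at points of $J_j$.

\begin{lemma}\label{limit}
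Assume $0\in J_j$. Choose $\ell_j$ with $\la_1(\Om_j(-\ell_j,\ell_j))=\mu_j$, and let $h_j>0$ be the corresponding eigenfunction. Then $\ell_j\to\infty$ and, up to a subsequence and normalizations, $u_j/h_j\to c_0+c_1x$ with $(c_0,c_1)\ne(0,0)$. If $c_1\ne0$, then $\Om_j\to\R\times\omega$ with $\la_1(\omega)=\mu$, and $h_j\to\varphi$.
\end{lemma}

\begin{proof}
The number $\ell_j$ exists because $\mu_j\ge\la_1(\Om_j)$, and $\ell_j\to\infty$ by \eqref{poinc}.

\emph{Step 1: the limit domain.} The slice at $0$ is thick, so $\Om_j$ converges to a nonempty convex open set $\cC$. This set is unbounded, and its slices have first eigenvalue at least $\mu$. Suppose that $\cC$ is unbounded to the right. Then $\cC_x$ increases with $x$. For $x>0$ it contains the limit of the slices $(\Om_j)_0$, whose first eigenvalue is $\mu$. Hence $\cC\cap\{x>0\}=(0,\infty)\times\omega$ with $\la_1(\omega)=\mu$. The same applies on the left.

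On such a half-cylinder we expand a $\mu$-solution in the eigenfunctions of $\omega$. The first coefficient is an affine function of $x$. Each of the others is a combination of $e^{\pm\gamma_kx}$, where $\gamma_k\ge\gamma:=\sqrt3\pi/(2R)$ by Theorem \ref{AC}. Fix $\eta\in(0,\gamma)$.

\emph{Step 2: a growth bound.} Let $\tau_j$ be a maximum point of $A_{u_j}(x)e^{-\eta|x|}$. By Lemma \ref{carl}, outside $J_j$ the function $A_{u_j}$ does not increase as one moves away from $J_j$. So $\tau_j\in J_j$. We claim that $\tau_j$ is bounded.

Suppose that $\tau_j\to+\infty$, the other case being symmetric. Move the origin to $\tau_j$ and normalize $A_{u_j}(0)=1$. In the limit we get a $\mu$-solution $U$ in a domain which is a half-cylinder for $x<0$, with
\[
A_U(0)=1,\qquad A_U(x)\le e^{\eta x}\quad\text{for all }x\in\R.
\]
By Lemma \ref{carl}, $A_U$ is convex on $\R$, so $A_U(x)\ge1+\eta x$. On the other hand $U$ decays as $x\to-\infty$, so its expansion gives $A_U(x)\le e^{\gamma x}$ for $x<0$. These two bounds are incompatible for small negative $x$.

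\emph{Step 3: the limit function.} Normalize $\max A_{u_j}e^{-\eta|x|}=1$. By Step 2, $u_j\to U\not\equiv0$ with $A_U\le e^{\eta|x|}$. Normalize $h_j$ at a point of $\cC$, so that $h_j\to H>0$. On a cylindrical end, Lemma \ref{BH} bounds $H$ by a multiple of the affine function $\int H\varphi\,dy$. Thus $A_H\le Ce^{\eta|x|}$ as well.

If $\cC=\R\times\omega$, both $U$ and $H$ are affine functions of $x$ times $\varphi$. Since $H>0$, it is a multiple of $\varphi$, and we are done. Otherwise $\cC$ has a single end, say on the right. There, any solution $v$ with $A_v\le Ce^{\eta|x|}$ equals $(b_0+b_1x)\varphi$ plus a decaying term. If $b_1=0$, then $A_v$ is convex and bounded on $\R$ and vanishes far to the left, so $v\equiv0$. Hence these solutions form a one-dimensional space, and $U/H$ is a nonzero constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nodes}]
We first show that $\dist(t_j,J_j)$ is bounded. Suppose for instance that $t_j-\sup J_j\to+\infty$. By Lemma \ref{limit}, centered at $\sup J_j$, the function $u_j$ has a strict sign on the slice at $\sup J_j+1$ or on the slice at $\sup J_j+2$. The part of $\Om_j$ to the right of that slice has first eigenvalue larger than $\mu_j$. By the maximum principle $u_j$ does not vanish there, which contradicts $t_j\in Z_j$.

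Now apply Lemma \ref{limit} at a point of $J_j$ at bounded distance from $t_j$. The limit $c_0+c_1x$ must vanish at the limit position of $t_j$. So $c_1\ne0$, and the claim follows.
\end{proof}

\begin{rmk}\label{signs}
The proposition applies to every choice of $t_j\in Z_j$. Hence, for fixed $K>1$ and large $j$, the following holds for all $t\in Z_j$. The slices within distance $K$ of $t$ are $\theta_0$-thick, and $u_j$ has strict and opposite signs in $\Om_j(t-K,t-\frac12)$ and in $\Om_j(t+\frac12,t+K)$.
\end{rmk}

\section{Absence of critical points near the nodal set}\label{sez4}

This section is devoted to the following result.

\begin{prop}\label{far}
If $z_j=(x_j,y_j)\in\Om_j$ is a critical point of $u_j$, then $\dist(x_j,Z_j)\to\infty$.
\end{prop}

We need a Liouville theorem for the blow-up limits. For a convex open set $\cC$, let $E(\cC)$ be the largest linear subspace $E$ such that $\cC+E=\cC$. We call $(\cC,H)$ a \emph{$\theta$-pair} if
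\begin{itemize}
\item $\cC$ is open and convex, $\partial\cC$ meets $\overline B_1$, and $\cC$ contains the cone $\bigcup_{r>0}B(rp,r\theta)$ for some ball $B(p,\theta)\subset B_1$;
\item $H$ is a positive log-concave $0$-solution in $\cC$.
\end{itemize}
Lemma \ref{BH} then holds in all the balls $B_r$ with the same constants, and $\theta$-pairs normalized by $H(p)=1$ form a compact family. We will often use that
\begin{equation}\label{lin}
\sup_{\cC\cap B_r}|v\cdot z|\ge\theta r|v|\qquad\text{if $\cC\cap B_r$ contains a ball of radius $\theta r$.}
\end{equation}

\begin{lemma}\label{liou}
Let $(\cC,H)$ be a $\theta$-pair and let $E=E(\cC)$.
\begin{enumerate}
\item[(i)] Every positive $0$-solution in $\cC$ is a multiple of $H$. Moreover $H$ is invariant under $E$ and has no critical points in $\cC$.
\item[(ii)] Suppose that $FH$ is a $0$-solution in $\cC$, and that $|F|\le C_\eta(1+|z|)^{1+\eta}$ for every $\eta>0$. Then $F=F(0)+v\cdot z$ for some $v\in E$.
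\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{BH}, the quotient of two positive solutions is bounded, and its H\"older seminorm in $B_r$ is $O(r^{-\beta})$. So it is constant. It follows that $H(\cdot+v)=e^{L(v)}H$ for $v\in E$, with $L$ linear. Lemma \ref{BH} also gives $\sup_{B_{2r}}H\le M\sup_{B_r}H$, so $H$ grows polynomially and $L=0$. A critical point of the log-concave function $H$ would be a maximum, which is impossible for a nonconstant harmonic function.

(ii) As $r\to\infty$, the sets $\cC/r$ converge to an open convex cone $\Gamma$ with $E(\Gamma)=E$. The normalized dilations of $H$ converge to a log-concave function $H_\infty$, and $(\Gamma,H_\infty)$ is a $\theta$-pair. The Dirichlet eigenfunctions of $\Gamma\cap\mathbb S^{n-1}$ give homogeneous $0$-solutions of degrees $\alpha=\alpha_1<\alpha_2\le\dots\to\infty$. By (i), the first of them is $H_\infty$.

\emph{Step 1: a homogeneous solution $\Phi H_\infty$ of degree $\alpha'\in(\alpha,\alpha+1]$ has $\Phi=v\cdot z$ with $v\in E$.} Put $w=-\log H_\infty$ and $d\mathfrak m=H_\infty^2e^{-|z|^2/2}dz$. Orthogonality on the sphere gives $\int\Phi\,d\mathfrak m=0$. Since $\diver(H_\infty^2\nabla\Phi)=0$ and $z\cdot\nabla\Phi=(\alpha'-\alpha)\Phi$, integration by parts gives
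\[
\int_\Gamma|\nabla\Phi|^2d\mathfrak m=(\alpha'-\alpha)\int_\Gamma\Phi^2d\mathfrak m.
\]
There is no boundary term, because $\Phi$ is locally bounded and $H_\infty^2\nabla\Phi$ is locally $O(\dist(\cdot,\partial\Gamma))$. The Brascamp--Lieb variance inequality \cite[Theorem 4.1]{bl} now yields
\[
\int_\Gamma|\nabla\Phi|^2d\mathfrak m\le\int_\Gamma\Phi^2d\mathfrak m\le\int_\Gamma\big\langle(I+2\hess w)^{-1}\nabla\Phi,\nabla\Phi\big\rangle d\mathfrak m.
\]
As $\hess w\ge0$, this forces $(\hess w)\nabla\Phi\equiv0$.

Write $\Gamma=E+\Gamma'$, where the cone $\Gamma'\subset E^\perp$ contains no line. For $\xi$ in the interior of the dual cone of $\Gamma'$, the function $H_\infty e^{-\xi\cdot z}$ attains its maximum in $\Gamma'$. So $\nabla w(\Gamma')$ has nonempty interior in $E^\perp$. By Sard's theorem, the kernel of $\hess w$ is exactly $E$ on some open set. There $\nabla\Phi\in E$, and by analyticity this holds in all of $\Gamma$. Thus $\Phi$ depends only on the component in $E$. It is smooth on $E$ and homogeneous of degree in $(0,1]$, hence linear.

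\emph{Step 2: blow-down.} Fix $\eta>0$ such that no $\alpha_k$ lies in $(\alpha+1,\alpha+1+\eta]$. By separation of variables and Step 1, the conclusion of (ii) holds in $\Gamma$ for quotients which are $O((1+|z|)^{1+\eta})$.

We may assume $F(0)=0$. Let
\[
\Theta(r)=\min_{v\in E}\ \sup_{\cC\cap B_r}|F-v\cdot z|,
\]
with minimizer $v(r)$, and suppose that $\Theta\not\equiv0$. Since $\Theta$ is nondecreasing and $\Theta(r)r^{-1-\eta}\to0$, there are $r_i\to\infty$ such that $\Theta(r)\le2\Theta(r_i)(r/r_i)^{1+\eta}$ for $r\ge r_i$. By \eqref{lin}, $|v(2r)-v(r)|\le C\Theta(2r)/r$. Summing over dyadic scales, we find that
\[
F_i(z)=\frac{F(r_iz)-r_iv(r_i)\cdot z}{\Theta(r_i)}\qquad\text{satisfies}\qquad|F_i|\le C(1+|z|)^{1+\eta}.
\]
By (i), $F_i(z)H(r_iz)$ is a $0$-solution. So a subsequence of $F_i$ converges to a quotient $F_\infty$ in $\Gamma$ with the same bound and with $F_\infty(0)=0$. Hence $F_\infty=v\cdot z$ with $v\in E$. But in $\Gamma\cap B_1$ the uniform distance of $F_\infty$ from these linear functions equals $1$, a contradiction.
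\end{proof}

\begin{proof}[Proof of Proposition \ref{far}]
Suppose that $\dist(x_j,Z_j)$ is bounded along a subsequence, and let $h_j$ be given by Proposition \ref{nodes}. The function $x\varphi(y)$ has no critical points in $\R\times\omega$, so $\rho_j:=\dist(z_j,\partial\Om_j)\to0$. Translate so that $z_j=0$, and put
\[
f_j=\frac{u_j}{h_j},\qquad O_j(r)=\sup_{\Om_j\cap B_r}|f_j-f_j(0)|,\qquad g_{j,r}(z)=\frac{f_j(rz)-f_j(0)}{O_j(r)}.
\]
Here $O_j(r)>0$ by analyticity. By convexity there is $\theta>0$ such that $\Om_j\cap B_r$ contains a ball of radius $\theta r$ for all $r\le1$. If $\rho_j\le r_j\to0$, then $\Om_j/r_j$ and the normalized functions $h_j(r_j\cdot)$ converge to a $\theta$-pair, up to a subsequence. Below, constants depend only on $\theta$ and $n$.

Call a sequence $s_j\in[\rho_j,1]$, defined along a subsequence, \emph{linear} if $\Om_j/s_j\to\cC$ and $g_{j,s_j}\to v\cdot z$ with $v\in E(\cC)$. Its \emph{rank} is $\dim E(\cC)$. By Proposition \ref{nodes}, $s_j\equiv1$ is linear. Fix a linear sequence $s_j$ of maximal rank, and write $E=E(\cC)$. For $r\le s_j$ we have $\Om_j/r\supset\Om_j/s_j$. So every limit of $\Om_j/r_j$ with $r_j\le s_j$ contains $\cC$, and is therefore invariant under $E$. Define the continuous function
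\[
e_j(r)=\min_{v\in E}\ \sup_{(\Om_j/r)\cap B_1}|g_{j,r}-v\cdot z|.
\]

\emph{Step 1: $\max_{[\rho_j,s_j]}e_j\to0$.} Suppose not. By \eqref{lin}, $e_j(\sigma s_j)\to0$ uniformly for $\sigma$ in compact subsets of $(0,1]$. So for each small $\tau>0$ there are, along a subsequence, radii $r_j\ge\rho_j$ with
\[
r_j/s_j\to0,\qquad e_j(r_j)=\tau,\qquad e_j\le\tau\ \text{ in }[r_j,s_j].
\]
For $r\in[r_j,s_j]$ choose $v_j(r)\in E$ such that $|f_j-f_j(0)-v_j(r)\cdot z|\le\tau O_j(r)$ in $\Om_j\cap B_r$. By \eqref{lin}, $O_j(r)$ is comparable to $r|v_j(r)|$, and
\[
|v_j(2r)-v_j(r)|\le C\tau|v_j(r)|\qquad\text{if }2r\le s_j.
\]
Iterating, we obtain for $2^kr_j\le s_j$
\[
|v_j(2^kr_j)|\le(1+C\tau)^k|v_j(r_j)|,\qquad|v_j(2^kr_j)-v_j(r_j)|\le C\tau k(1+C\tau)^k|v_j(r_j)|.
\]
Therefore the bounded vectors $w_j=r_jv_j(r_j)/O_j(r_j)\in E$ satisfy
\[
|g_{j,r_j}(z)-w_j\cdot z|\le C\tau(1+|z|)^{1+C\tau}\log(2+|z|)\qquad\text{for }|z|\le\frac{s_j}{2r_j}.
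\]
Let $j\to\infty$. We get a $\theta$-pair $(\cC_\tau,H_\tau)$ invariant under $E$, a vector $w_\tau\in E$, and a limit $F_\tau$ of $g_{j,r_j}$. The function $F_\tau H_\tau$ is a $0$-solution, because $u_j-f_j(0)h_j$ is a $\mu_j$-solution and $r_j\to0$. Put
\[
G_\tau=\frac{F_\tau-w_\tau\cdot z}{\tau}.
\]
By Lemma \ref{liou}(i), $G_\tau H_\tau$ is a $0$-solution. Moreover $G_\tau(0)=0$, we have $|G_\tau|\le C(1+|z|)^{1+C\tau}\log(2+|z|)$, and in $\cC_\tau\cap B_1$ the uniform distance of $G_\tau$ from $\{v\cdot z:v\in E\}$ equals $1$.

Now let $\tau\to0$ along a sequence. We get a $\theta$-pair $(\cC_0,H_0)$ invariant under $E$, and a limit $G_0$ to which Lemma \ref{liou}(ii) applies. So $G_0=v\cdot z$ with $v\in E(\cC_0)$, and the distance condition gives $v\notin E$. Thus $\dim E(\cC_0)>\dim E$. At the same time $F_\tau\to w_0\cdot z$ with $w_0\in E$. A diagonal choice of $j$ and $\tau$ gives a linear sequence with limit domain $\cC_0$. This contradicts the maximality of the rank.

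\emph{Step 2: the scale $\rho_j$.} The sets $\Om_j/\rho_j$ contain $B_1$. Together with $h_j(\rho_j\cdot)/h_j(0)$ they converge to a $\theta$-pair $(\cC',H)$ invariant under $E$. By Step 1,
\[
\frac{u_j(\rho_jz)}{h_j(0)\,(|f_j(0)|+O_j(\rho_j))}\to(c_0+v\cdot z)H(z)\qquad\text{in }B_1,
\]
where $v\in E$ and $(c_0,v)\ne(0,0)$. The convergence is $C^1$ near the origin, so $H(0)v+c_0\nabla H(0)=0$. By Lemma \ref{liou}(i), $\nabla H(0)$ is nonzero and orthogonal to $E$. Hence $v=0$ and $c_0=0$, a contradiction.
\end{proof}

\section{Nondegeneracy of the critical points}\label{sez5}

\begin{prop}\label{key}
There are $\delta,c>0$, depending only on $n$ and $R$, with the following property. Let $\Om\in\cK_R$, and let $u$ be an eigenfunction with eigenvalue $\la\le V_\Om+\delta$. Then at every critical point $z\in\Om$ the matrix $u(z)\hess u(z)$ is negative definite, and
\[
\dist(z,\partial\Om)\ge c,\qquad\dist\big(z,\{u=0\}\cap\Om\big)\ge c(\la-V_\Om)^{-1/2}.
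\]
\end{prop}

If this is false, there is a sequence as in \eqref{seq}, with critical points $z_j=(x_j,y_j)$, for which the conclusion fails with $c=1/j$. We fix such a sequence and take $j$ large. We drop the index from $\Om_j$, $u_j$, $Z_j$ and from the objects built from them. For the moment assume $Z\ne\emptyset$.

Put $d(x)=\dist(x,Z)$ and $d_j=d(x_j)$. By Proposition \ref{far}, $d_j\to\infty$. Let $(a,b)$ be the projection of $\Om$, and let $(t_-,t_+)$ be the component of $(a,b)\setminus Z$ containing $x_j$. We may assume that $u>0$ in $\Om(t_-,t_+)$ and, after a reflection, that $t_-\in Z$. Then either $t_+\in Z$ or $t_+=b$. For $k\ge2$ set
\[
X_k=\{x\in(t_-,t_+):d(x)\ge k\}.
\]
The next lemma provides the log-concave function with which $u$ will be compared.

\begin{lemma}\label{slab}
There is a slab $G=\Om(s,t)$ with $\la_1(G)=\mu_j$, where $s\in[t_--1,t_-]$ and $t\in[t_+,t_++1]$, and $t=b$ if $t_+=b$, with the following property. For a suitable normalization of its first eigenfunction $h>0$, and for every $x\in X_2$, the closure $I(x)$ of the range of $f=u/h$ on the slice at $x$ contains $1$.
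\end{lemma}

\begin{proof}
By Remark \ref{signs}, $u<0$ on the slice at $t_--1$, and also on the slice at $t_++1$ if $t_+\in Z$. So the nodal domain of $z_j$ lies between $\Om(t_-,t_+)$ and $\Om(t_--1,t_++1)$. Its first eigenvalue is $\mu_j$, hence
\begin{equation}\label{between}
\la_1(\Om(t_-,t_+))\ge\mu_j\ge\la_1(\Om(t_--1,t_++1)).
\end{equation}
For any slab $G$ as in the statement, the maximum principle holds in the proper subslabs of $G$. Applying it to $u-ch$, with $c$ constant, we see that $f$ satisfies the maximum and minimum principles in these subslabs, with boundary values taken only on the bounding slices. By Lemma \ref{BH}, $f$ lies between two positive constants on the slices with $d(x)=2$. Thus the sets $I(x)$, $x\in X_2$, are compact intervals in $(0,\infty)$. It suffices to choose $G$ so that any two of them intersect. They then have a common point, and we can rescale $h$.

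\emph{Case 1: $t_+=b$.} By \eqref{between} we can choose $s$ with $\la_1(\Om(s,b))=\mu_j$. By the maximum principle the intervals $I(x)$ are nested.

\emph{Case 2: $t_+\in Z$.} Write $s=t_--p$ and $t=t_++q$ with $(p,q)\in[0,1]^2$. For $\sigma\in[0,1]$ consider the broken line from $(0,0)$ to $(\sigma,1-\sigma)$ to $(1,1)$. Along it $\la_1(\Om(s,t))$ is strictly decreasing. By \eqref{between} it takes the value $\mu_j$ at exactly one point, which depends continuously on $\sigma$. Let $h$ be the corresponding eigenfunction, normalized in $L^2$.

The field $h\nabla u-u\nabla h=h^2\nabla f$ is divergence free in $G$. It is $O(\dist(\cdot,\partial\Om))$, since $u$ and $h$ are Lipschitz. So the flux
\[
W=\int_{\Om_x}(hu_x-uh_x)\,dy
\]
does not depend on $x\in(s,t)$, and it is continuous in $\sigma$. Letting $x$ tend to $s$ and to $t$, we get
\[
W=-\int_{\Om_s}u|h_x|\,dy=\int_{\Om_t}u|h_x|\,dy.
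\]
For $\sigma=0$ we have $p=0$ or $q=1$. So $u\ge0$ on the slice at $s$ or $u<0$ on the slice at $t$, and in both cases $W\le0$. For $\sigma=1$ we have $q=0$ or $p=1$, and in the same way $W\ge0$. We choose $\sigma$ so that $W=0$.

Suppose that $I(x')\cap I(x'')=\emptyset$ for some $x'<x''$ in $X_2$. Take a smooth monotone function $\chi$ equal to $0$ on $I(x')$ and to $1$ on $I(x'')$. Multiplying $\diver(h^2\nabla f)=0$ by $\chi(f)$ and integrating, we find
\[
\int_{\Om(x',x'')}h^2\chi'(f)|\nabla f|^2=W=0.
\]
So $\chi(f)$ is constant, a contradiction.
\end{proof}

\begin{lemma}\label{decay}
Let $k$ be an integer with $2\le k\le d_j$, and put $\eps_k=\sup\{|f(x,y)-1|:(x,y)\in\Om,\ x\in X_k\}$. Assume that the slices with $x\in(t_-,t_+)$ and $d(x)\le k$ are $\theta$-thick. Then $\eps_k\le Ce^{-ck}$, where $c,C>0$ depend only on $n$, $R$ and $\theta$.
\end{lemma}

\begin{proof}
On a slice with $d(x)=2$, Lemma \ref{BH} and $1\in I(x)$ give $0<f\le M$. By the maximum principle, $\eps_2\le M$. Now let $2\le i<k$ and consider a slice with $d(x)=i+1$. The functions $\eps_ih\pm(u-h)$ are nonnegative solutions within distance $1$ of it. Since $1\in I(x)$, the supremum of each quotient $\eps_i\pm(f-1)$ on the slice is at least $\eps_i$. By Lemma \ref{BH} the infimum is at least $\eps_i/M$. The maximum principle then gives $\eps_{i+1}\le(1-1/M)\eps_i$.
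\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\eps$ be the supremum of $|f-1|$ in $\Om\cap B(z_j,1)$. By Remark \ref{signs}, Lemma \ref{decay} applies for each fixed $k$ when $j$ is large. Hence $\eps\to0$. Put $\rho=\min\{1,\dist(z_j,\partial\Om)\}$. Harnack's inequality for $h$ and interior estimates for $u-h$ give
\begin{equation}\label{interior}
\rho\,|\nabla(u-h)(z_j)|+\rho^2|\hess(u-h)(z_j)|\le C\eps h(z_j).
\end{equation}
Since $\nabla u(z_j)=0$ and $h$ is log-concave, it follows that
\begin{equation}\label{tangent}
|\nabla\log h(z_j)|\le\frac{C\eps}{\rho},\qquad h(z)\le h(z_j)e^{C\eps|z-z_j|/\rho}\quad\text{in }G.
\end{equation}

\emph{Step 1: $\rho$ is bounded away from zero.} Suppose $\rho\to0$. By \eqref{tangent}, the functions $h(z_j+\rho z)/h(z_j)$ converge to a $0$-solution in a convex set with nonempty boundary. The limit attains its maximum $1$ at the interior point $0$ and vanishes on the boundary, which is impossible.

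If $Z=\emptyset$, then $u$ is a first eigenfunction. The argument just given applies with $G=\Om$, $h=u$ and $\eps=0$, and Theorem \ref{AC} gives the sign of the Hessian. So this case is settled, and we return to $Z\ne\emptyset$. From now on constants may depend on the lower bound for $\rho$, but not on $j$.

By Step 1 the slice at $x_j$ is uniformly thick. By convexity, so are the slices between $x_j$ and those points $t_\pm$ which belong to $Z$. Lemma \ref{decay} with $k=\lfloor d_j\rfloor-1$ gives
\begin{equation}\label{expo}
\eps\le Ce^{-cd_j}.
\end{equation}

\emph{Step 2: if $\kappa=(\mu_j-V_G)^{1/2}$, then $\kappa d_j$ is bounded away from zero.} By symmetry assume $d_j=x_j-t_-$, and put $\ell=x_j-s\in[d_j,d_j+1]$. By \eqref{poinc}, $t-s\ge\pi/\kappa$. By Lemma \ref{carl}, $A_h''\ge-\kappa^2A_h$, and $A_h(s)=0$. Therefore $A_h(x)/\sin(\kappa(x-s))$ is nondecreasing in $(s,s+\pi/\kappa)$.

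Suppose $\kappa\ell\to0$, and fix $L>1$. Using Harnack's inequality at $z_j$, we get
\[
A_h(s+L\ell)\ge(L-o(1))A_h(x_j)\ge cL\,h(z_j).
\]
On the other hand $\eps L\ell\to0$ by \eqref{expo}, so \eqref{tangent} gives $A_h(s+L\ell)\le Ch(z_j)$ for large $j$. The constants do not depend on $L$, and large $L$ gives a contradiction. Since $V_G\ge V_\Om$, we have also proved that $d_j\ge c(\mu_j-V_\Om)^{-1/2}$.

\emph{Step 3: the Hessian.} The length $t-s$ of $G$ tends to infinity. Lemma \ref{upper} with $m=1$ gives $\kappa^2\le C(t-s)^{-2/3}$. By Step 2,
\[
\diam G\le C\kappa^{-3}\le Cd_j^3.
\]
Combining Theorem \ref{AC} with \eqref{interior}, \eqref{tangent} and \eqref{expo}, we obtain
\[
\frac{\hess u(z_j)}{h(z_j)}\le\hess\log h(z_j)+C\eps I\le\big(-cd_j^{-6}+Ce^{-cd_j}\big)I,
\]
which is negative definite for large $j$. So all the conclusions hold at $z_j$ with a constant independent of $j$. This contradicts the choice of the sequence.
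\end{proof}

\section{The topological argument}\label{sez6}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $N\ge2$, and that $\Om$ projects onto $(0,N)$. Consider the Minkowski combinations
\[
\Om^\tau=(1-\tau)\Om+\tau\big((0,N)\times B'_1\big),\qquad\tau\in[0,1].
\]
They belong to $\cK_R$ and have length $N$. Let $m\le c'N$, with $c'=c'(n,R)$ small. By Lemma \ref{upper},
\[
\la_m(\Om^\tau)-V_{\Om^\tau}\le C(m/N)^{2/3}\le\delta\qquad\text{for all }\tau.
\]
So Proposition \ref{key} applies to every eigenfunction associated with $\la_m(\Om^\tau)$. For $\tau=0$ this already proves the assertions on nondegeneracy and on distances.

Let $S$ be the set of pairs $(\tau,u)$, where $u$ is an eigenfunction for $\la_m(\Om^\tau)$ normalized in $L^2$. This set is compact, and convergence in $S$ implies $C^2_{loc}$ convergence. The critical points of $u$ are nondegenerate and stay at a fixed distance from the boundary. Hence their number is finite and locally constant on $S$. The unit sphere of an eigenspace is connected modulo the sign, so this number depends only on $\tau$. By the compactness of $S$ it is a locally constant function of $\tau$, and so it is constant.

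For $\tau=1$ and $c'$ small, the $m$-th eigenfunction is $\sin(m\pi x/N)\varphi(y)$, where $\varphi$ is the first eigenfunction of $B'_1$. It has exactly $m$ critical points. Therefore every eigenfunction for $\la_m(\Om)$ has exactly $m$ critical points.

If $m\le c'N/2$, this also applies to the indices $m+1$ and, when $m>1$, $m-1$. One function cannot have two different numbers of critical points, so $\la_m(\Om)$ is simple.

Finally let $D$ be a nodal domain, say with $u>0$ in $D$. Every ascending gradient line starting in $D$ stays in a compact subset of $D$, and converges to one of finitely many nondegenerate maxima. The basins of these maxima are open and disjoint, and they cover the connected set $D$. So $D$ contains exactly one critical point, and there are exactly $m$ nodal domains.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Rescale $\Om$ to have inradius $1$. By Blaschke's inequality its minimal width is at most $3$. So after a rigid motion $\Om\in\cK_{3/2}$, and $N\ge\ecc(\Om)-3$. Take $c_*=\min\{1/6,\,c(2,3/2)/2\}$. If $1\le m\le c_*\ecc(\Om)$, then $\ecc(\Om)\ge6$ and $N\ge\ecc(\Om)/2$, so Theorem \ref{main} applies.
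\end{proof}

\section{Products of planar domains: proof of Theorem \ref{counter}}\label{sez7}

We use two planar domains with explicit eigenfunctions. The first is the equilateral triangle
\[
T=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0,\ \xi_1>\xi_2>\xi_3>\xi_1-2\pi\}.
\]
By Lam\'e's formulas (see \cite{bh}), $\la_1(T)=2$ and $\la_2(T)=14/3$, with eigenfunctions $\psi$ and $X\psi$ respectively, where
\[
\psi=\prod_{i<l}\sin\frac{\xi_i-\xi_l}2,\qquad X=\cos\xi_1+\cos\xi_2+\cos\xi_3.
\]
We have $X\ge-3/2$, with equality at the vertices $\frac{2\pi}3(1,1,-2)$ and $\frac{2\pi}3(2,-1,-1)$. These vertices lie on opposite sides of the axis $\{\xi_2=0\}$, and on this axis $X=1+2\cos\xi_1\ge-1$.

The second domain is the circular sector $\Sigma$ of opening $\pi/4$ and radius $L$. We need the following zeros of Bessel functions and of their derivatives \cite[Table 9.5]{as}:
\[
j'_{4,1}\approx5.318,\qquad j_{4,1}\approx7.588,\qquad j_{4,2}\approx11.065,\qquad j_{8,1}\approx12.225.
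\]
Since $j_{4,2}<j_{8,1}$, the first two eigenfunctions of $\Sigma$ are multiples of $J_4(j_{4,i}r/L)\sin4\vartheta$, $i=1,2$. Write them as $\chi$ and $Y\chi$, with $\chi>0$ and $\max\chi=1$. The function $Y$ is bounded and continuous. The unique maximum point $p_*$ of $\chi$ has $r/L=j'_{4,1}/j_{4,1}>0.70$, while $Y$ vanishes only for $r/L=j_{4,1}/j_{4,2}<0.69$. So $Y_*:=Y(p_*)\ne0$. We choose $L$ so that
\[
\la_2(\Sigma)-\la_1(\Sigma)=\la_2(T)-\la_1(T)=8/3.
\]

\begin{proof}[Proof of Theorem \ref{counter}]
For $k,l\ge1$ and $0<\eps<1$, let
\[
\Om=T^q\times\Sigma^k\times(0,\eps)^l,
\]
with variables $\xi^1,\dots,\xi^q$, $p_1,\dots,p_k$ and $s_1,\dots,s_l$. Then $\la_2(\Om)=\la_1(\Om)+8/3$. Put
\[
\Psi=\prod_{i=1}^q\psi(\xi^i),\qquad\Phi=\prod_{i=1}^k\chi(p_i)\prod_{i=1}^l\sin\frac{\pi s_i}\eps,\qquad K=\frac{3q}2-\frac14.
\]
By separation of variables,
\[
u=\Phi\Psi\bigg(\sum_{i=1}^qX(\xi^i)+\frac K{kY_*}\sum_{i=1}^kY(p_i)\bigg)
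\]
is a second eigenfunction of $\Om$.

For every $\eta>0$ there is $C_\eta$ such that $|Y-Y_*|\le\eta-C_\eta\log\chi$ in $\Sigma$. With $P=\prod_i\chi(p_i)\in(0,1]$, this gives
\[
\frac\Phi k\sum_{i=1}^k|Y(p_i)-Y_*|\le\eta+\frac{C_\eta}kP\log\frac1P\le\eta+\frac{C_\eta}k.
\]
Consequently
\[
u=\Phi\Psi\bigg(\sum_{i=1}^qX(\xi^i)+K\bigg)+o(1)\qquad\text{as }k\to\infty,
\]
uniformly in $\Om$, $l$ and $\eps$.

The hyperplanes $\{\xi^i_2=0\}$ cut $\Om$ into $2^q$ cells. On these hyperplanes the last bracket is at least $-1-\frac32(q-1)+K=\frac14$. So $u\ge-o(1)$ on the boundary of each cell. On the other hand, each cell contains a point where $\Phi=1$ and each $\xi^i$ is so close to one of the two vertices above that the bracket is less than $-\frac18$. The $\xi^i$ can be chosen independently of $k$, $l$ and $\eps$. At that point $u\le-c_q+o(1)$, with $c_q>0$ depending only on $q$.

Fix $k$ large. Then the minimum of $u$ over the closure of each cell is attained in its interior, so $u$ has at least $2^q$ local minima. The dimension $2q+2k+l$ takes every value from $n_q=2q+2k+1$ on, and $\ecc(\Om)\to\infty$ as $\eps\to0$.
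\end{proof}

\end{document}
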